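# Waiting for News with Many Seller Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamic market for lemons of Daley and Green (2012), in which competing buyers make private offers while public news about the asset accumulates. Its equilibria have been described only for two seller types. We allow any number of types, including a continuum, for a seller whose private signal is imperfect. Equilibria exist, and we characterize the date of trade in all of them, without stationarity or a refinement of beliefs. For arbitrary news, the seller stops like a statistician who estimates the asset's value sequentially, up to a constant factor in risk. With finitely many values and a continuous private signal, trade occurs within a bounded expected number of periods of the date at which Wald's sequential test stops. As the discount rate $r$ vanishes, the welfare loss is asymptotic to an explicit multiple of $r\ln(1/r)$. With a continuum of values and binary news, it is of order $\sqrt r$.

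**JEL Codes:** C73, D82, D83

## 1. Introduction

Owners often sell assets whose quality is gradually becoming public. A bank holds a loan portfolio while borrowers repay or default, a founder holds a company while it reports earnings, and a laboratory holds a patent while trial results come in. The owner knows more than the market and can wait for the record to support her asking price. Waiting is wasteful, because the asset is worth more in other hands.

Daley and Green (2012) provide the standard model of this situation. Public news arrives over time, and short-lived buyers compete through offers that later buyers do not observe. With two seller types, they construct an equilibrium in which the market freezes at intermediate beliefs, and they give conditions under which it is unique.

How long does the market stay frozen when there are more than two types? To our knowledge, this question has remained open. The two-type solution rests on the fact that a single number summarizes the buyers' belief. With many types, the belief is a distribution that depends on the whole history of news. Offers may have to be random, as they are without gradual news (Hörner and Vieille, 2009; Fuchs, Öry, and Skrzypacz, 2016). Moreover, prices need not rise with good news, so one cannot presume that higher types have higher reservation prices.

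We answer the question for a seller who is partially informed. Her type is a signal of the asset's value, which may be very precise but is not conclusive. The sets of types and values can be finite or infinite. We prove that a perfect Bayesian equilibrium exists, and all our other results hold in every such equilibrium.

One might expect the market to sort the types, with more optimistic sellers waiting longer and with more delay when private information is more precise. Our main result is that, to leading order, neither happens. Suppose that there are finitely many values. Consider a statistician who sees only the news and stops when his posterior variance falls below a threshold of the order of the discount rate. With two values, this is the sequential probability ratio test of Wald (1945). If types have a bounded density, the expected distance between the date of trade and the date at which the test stops remains bounded as the seller becomes patient, although both dates diverge. If the lowest type is an atom, she trades early, and the other types follow the test up to a doubly logarithmic error.

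This pins down the cost of adverse selection. An asset of value $v$ is sold after about $\ln(1/r)/K_v$ periods, where $K_v$ is the Kullback–Leibler divergence from its news to the news of the nearest other value. The formula applies to the worst assets as well as to the best. For arbitrary news, we show that the date of trade solves a sequential estimation problem up to a constant factor. This yields a loss of order $\sqrt r$ with a continuum of values.

The argument does not construct strategies. Competition guarantees each type nearly her own valuation once the news is precise. Since buyers do not lose money, these guarantees leave almost no surplus to distribute. But an offer accepted while types still disagree about the value would give a substantial rent to lower types. Hence trade can be neither much later nor much earlier than the test. The argument needs the seller's information to be imperfect, and we do not solve the case of a perfectly informed seller.

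*1.1. Related literature.* The closest paper is Daley and Green (2012), who extend Akerlof (1970) to gradual news. Their seller knows a binary quality, and their uniqueness results require stationarity, a restriction on beliefs, and monotone value functions. They obtain explicit strategies, which we do not. Daley and Green (2020), Kaya and Kim (2018), Hwang (2018), and Li and Xu (2026) study other forms of learning during trade, also with two qualities.

Models with many types restrict the news instead. Hörner and Vieille (2009) have a continuum of types and no news. They show that, with private offers, agreement is eventually reached but with delay. Fuchs, Öry, and Skrzypacz (2016) compare public and private offers with two trading dates, and show that pure strategies fail for a patient seller. Kremer and Skrzypacz (2007) have a single public signal at a fixed date. Barsanetti and Camargo (2022) treat finitely many types when sellers make the offers and there is no news.

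The statistical benchmarks are classical. Tests among several hypotheses go back to Armitage (1950). Their asymptotic duration and risk are studied by Chernoff (1959), Lorden (1967), and Baum and Veeravalli (1994), and the square-root rate for estimation is due to Bickel and Yahav (1968), among others. What is new here is that the market's equilibria reproduce these rules. Two of our tools also have precedents. Jiang (2024) bounds the payoff of a partially informed sender by what she can secure under the least favorable belief about her type, and Lemma 4 is a dynamic guarantee of that kind. Our existence proof makes tie-breaking part of the fixed point, as in Simon and Zame (1990).

Section 2 presents the model and establishes existence. Section 3 derives the payoff guarantee and its consequences. Section 4 characterizes the date of trade. Section 5 discusses frequent offers, market closure, and perfect information. Proofs are collected in the Appendix.

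## 2. The Model

A seller (she) owns one asset. Its value to buyers, $v$, has distribution $G$ with compact support $\mathcal V\subset(0,\infty)$. Let $\bar v=\max\mathcal V$. Time is discrete, $t=0,1,\dots$, and the discount factor is $\delta=e^{-r}\in(0,1)$.

*2.1. Information.* The seller privately observes her *type* $\theta$, which has distribution $F$ with compact support $\Theta\subset\mathbb R$. Let $\underline\theta=\min\Theta$ and $F_0=F(\{\underline\theta\})$. Given $\theta$, the value has a positive density $\mu_\theta$ with respect to $G$. We maintain the following form of the monotone likelihood ratio property.

**Assumption 1.** There are $0<a\le A$ such that, for all $\theta>\theta'$ and $v>v'$,
$$
a(\theta-\theta')(v-v')\le \ln\frac{\mu_\theta(v)}{\mu_{\theta'}(v)}-\ln\frac{\mu_\theta(v')}{\mu_{\theta'}(v')}\le A(\theta-\theta')(v-v').
$$

This covers every finite model with strictly monotone likelihood ratios and full support, as well as truncated normal signals. Both densities integrate to one, so $|\ln(\mu_\theta/\mu_{\theta'})|\le A\bar v|\theta-\theta'|$. Thus $\mu_\theta$ is continuous in $\theta$, uniformly in $v$. Since also $\int\mu_\theta\,dF=1$, there is $B\ge1$ such that, $G$-almost everywhere,
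$$
B^{-1}\le \mu_\theta/\mu_{\theta'}\le B\qquad\text{and}\qquad B^{-1}\le\mu_\theta\le B. \tag{1}
$$

Between consecutive periods, a public signal is drawn from a finite set. A *history* $h_t=(s_1,\dots,s_t)$ lists the signals so far, and we consider only histories of positive probability. Given $v$, the signals are independent of $\theta$. Their joint law is otherwise arbitrary.

We write $\mathbb E_\theta$ for expectations when $v$ has density $\mu_\theta$, and $\mathbb E_G$ for expectations under the prior. Type $\theta$'s *valuation* is $m(\theta,h)=\mathbb E_\theta[v\mid h]$. Let $V(h)$ be the variance of $v$ given the news alone, and let $V_t=V(h_t)$.

*2.2. Payoffs.* Holding the asset yields $(1-\delta)c(v)$ per period, where $c>0$ is measurable. The seller learns nothing from this flow beyond the public news. The gain from trade $g(v)=v-c(v)$ lies in $[\underline g,\bar g]$, with $\underline g>0$. If the asset is sold at date $\tau$ for a price $W$, the seller gets $(1-\delta^\tau)c(v)+\delta^\tau W$, and the buyer gets $v-W$ at that date. Terms multiplied by $\delta^\infty$ are zero.

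*2.3. Strategies and beliefs.* In each period before the sale, $n\ge2$ new buyers arrive. They observe the history, but not past offers. They simultaneously make offers in $[0,\bar v]$, possibly at random. The seller accepts one offer or rejects all, with probabilities that depend measurably on her type, the history, and the current offers. Let $W$ denote the highest offer. The buyers at $h$ hold a belief $\beta_h\in\Delta(\Theta)$, and they value the asset of type $\theta$ at $m(\theta,h)$.

Given the buyers' strategies, let $U(\theta,h)$ be type $\theta$'s maximal expected payoff at $h$ before she sees the offers. Her *reservation price* is
$$
R(\theta,h)=\mathbb E_\theta\big[(1-\delta)c(v)+\delta U(\theta,h_{t+1})\mid h_t=h\big],
$$
and $U(\theta,h)$ is the expectation of $\max\{W,R(\theta,h)\}$.

*2.4. Equilibrium.* An *equilibrium* consists of strategies and beliefs such that, at every history:

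1. The seller accepts a highest offer if $W>R(\theta,h)$, rejects all offers if $W<R(\theta,h)$, and randomizes between these choices in any way if $W=R(\theta,h)$.
2. Each buyer maximizes his expected profit given $\beta_h$.
3. The initial belief is $F$. The belief $\beta_{hs}$ after signal $s$ follows from $\beta_h$ by Bayes' rule whenever rejection has positive probability at $h$.

**Proposition 1.** *An equilibrium exists.*

Given an equilibrium, $\tau$ is the date of trade, and $\mathbb E$ is the expectation over types, values, news, and play. Immediate trade is efficient, so the *welfare loss* is
$$
\Lambda=\mathbb E[(1-\delta^\tau)g(v)].
$$
Unless stated otherwise, constants denoted by $C$ or $C_j$ depend only on $a$, $A$, $\bar v$, $\underline g$, $\bar g$, and the diameter of $\Theta$. In particular, they do not depend on the discount factor, the news, or the equilibrium.

## 3. The Seller's Payoff Guarantee

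*3.1. Disagreement.* Types disagree about the value in proportion to the uncertainty that the news leaves unresolved.

**Lemma 2.** *For all $\theta>\theta'$ and all $h$,*
$$
aB^{-2}(\theta-\theta')V(h)\le m(\theta,h)-m(\theta',h)\le AB^2(\theta-\theta')V(h).
$$

The upper bound limits the harm that a pessimistic belief can do to the seller. The lower bound measures what a low type gains from being taken for a high type.

*3.2. Competition.* Let $\underline m(h)=m(\underline\theta,h)$ be the lowest valuation. A purchase below this price is profitable whatever the seller's type, so buyers compete such prices away.

**Lemma 3.** *In every equilibrium and at every $h$, $\max\{W,R(\theta,h)\}\ge\underline m(h)$ almost surely when $\theta$ is drawn from $\beta_h$.*

Lemma 3 protects only the types that buyers expect to meet. A type who has deviated may receive no serious offer, because the expected types prefer to wait. She can, however, imitate them. Her belief differs from theirs by a bounded factor, so her expected delay does too. This gives a guarantee for every type.

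**Lemma 4.** *There is $C_0$ such that, in every equilibrium, $U(\theta,h)\ge m(\theta,h)-C_0V(h)$ for all $\theta$ and $h$.*

*3.3. Early and late trade.* We now compare the date of trade with an arbitrary stopping time $\sigma$ of the news. Let $\sigma_\theta=\sigma$ for $\theta>\underline\theta$, and $\sigma_{\underline\theta}=0$. Selling at her own valuation at date $\sigma_\theta$ would give the seller
$$
u(\theta)=m(\theta,\emptyset)-\mathbb E_\theta[(1-\delta^{\sigma_\theta})g(v)].
$$
The exposure of type $\theta$ to imitation from below is
$$
d(\theta)=\int(\theta-\theta')^+\,dF(\theta'),
$$
which is positive for all $\theta>\underline\theta$. Define
$$
\begin{aligned}
Y&=\mathbb E\big[(\delta^\tau-\delta^{\sigma_\theta})^+\big], &\qquad Z&=\mathbb E\big[(\delta^{\sigma_\theta}-\delta^\tau)^+\big],\\
N&=\mathbb E[\delta^\sigma V_\sigma], & D&=\mathbb E\big[d(\theta)\delta^\tau V_\tau\mathbf 1\{\tau<\sigma\}\big].
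\end{aligned}
$$
Thus $Y$ and $Z$ measure how early and how late trade is. The term $N$ is the uncertainty left at $\sigma$, and $D$ is the disagreement left when trade is early.

**Lemma 5.** *In every equilibrium and for every $\sigma$,*
$$
Z+\int|U(\theta,\emptyset)-u(\theta)|\,dF\le C(Y+N), \tag{2}
$$
$$
D\le C\big(Y+N+F_0\,\mathbb E[1-\delta^\sigma]\big). \tag{3}
$$

Waiting until $\sigma$ secures the seller about $u(\theta)$. Any further payoff, and any late trade, must be financed by the surplus saved through early trade. This is (2). Early trade in turn creates rents of size $D$ for lower types, and the same surplus must finance them. This is (3).

## 4. The Date of Trade

*4.1. Arbitrary news.* Consider a statistician who observes the news, bears the cost of delay, and finally estimates $v$ under squared error loss. His minimal risk is
$$
\rho=\inf_\sigma\mathbb E\big[1-\delta^\sigma+\delta^\sigma V_\sigma\big],
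$$
where the infimum is over stopping times of the news.

**Proposition 6.** *In every equilibrium,*
$$
\mathbb E\big[1-\delta^\tau+d(\theta)\delta^\tau V_\tau\big]\le C\rho.
$$
*Conversely, $\mathbb E_\theta[1-\delta^\tau+\delta^\tau V_\tau]\ge B^{-2}\rho$ for every type $\theta$.*

Hence the acceptance rules of the types with $d(\theta)$ bounded away from zero are, on average, optimal for the statistician up to a constant factor. In particular, $\Lambda\le C\rho$. If the news eventually reveals the value, then $\rho\to0$ as $r\to0$, and all equilibria are asymptotically efficient.

*4.2. Finitely many values.* Suppose that $\mathcal V$ is finite, with at least two elements. Given $v$, let the signals be independent draws from a full-support distribution $q_v$, which differs across values. We measure the speed of the news by
$$
\kappa=\min\Big\{1,\ \min_{v\ne v'}\Big(-\ln\sum_s\sqrt{q_v(s)q_{v'}(s)}\Big)\Big\}.
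$$
Let $\varepsilon=r/\kappa$ and $L=\ln(1/\varepsilon)$. *Wald's test* stops at
$$
\sigma=\min\{t:V_t\le\varepsilon\}.
$$
With two values, it stops when the posterior log odds first leave an interval. We need a mild condition on types near the bottom.

**Assumption 2.** $J:=\int_{\theta>\underline\theta}\ln^+(1/d(\theta))\,dF<\infty$, where $\ln^+=\max\{\ln,0\}$.

This holds if $\Theta$ is finite. It also holds if $F$ has a density bounded by some $M$, because then $d(\theta)\ge F(\theta)^2/(2M)$.

**Proposition 7.** *Let Assumption 2 hold, and let $\sigma$ be Wald's test. There are $C$ and $\varepsilon_0>0$, which may also depend on $|\mathcal V|$ and $J$, such that if $\varepsilon\le\varepsilon_0$, every equilibrium satisfies*
$$
\kappa\,\mathbb E|\tau-\sigma_\theta|+\frac1\varepsilon\int|U(\theta,\emptyset)-u(\theta)|\,dF\le C\big(1+\ln(1+F_0L)\big).
$$
*In particular, if the lowest type is not an atom, then $\mathbb E|\tau-\sigma|\le C/\kappa$.*

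The comparison holds along the realized news, and not only between average durations. The reason is that uncertainty falls exponentially. Trading $k$ periods before the test saves a surplus that is linear in $k$, but it leaves a disagreement that is exponential in $k$. By (3), the former must pay for the latter.

Let
$$
K_v=\min_{v'\ne v}\sum_s q_v(s)\ln\frac{q_v(s)}{q_{v'}(s)}.
$$

**Corollary 8.** *Let Assumption 2 hold and $F_0<1$. Fix all primitives except $r$. As $r\to0$, uniformly over equilibria, $\tau/\ln(1/r)$ converges in mean to $1/K_v$ on the event $\theta>\underline\theta$, and to zero on its complement. Moreover,*
$$
\frac{\Lambda}{r\ln(1/r)}\longrightarrow\sum_{v\in\mathcal V}\Pr(v,\ \theta>\underline\theta)\,\frac{g(v)}{K_v}.
$$

When $F_0=0$, the limit does not depend on the private signal at all. A weak signal causes the same leading-order delay as a strong one. Delay also occurs when the asset is of the lowest value. Its owner is unsure of this, and she does not sell until the news has removed her disagreement with lower types.

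*4.3. A continuum of values.* When nearby values generate similar news, uncertainty falls more slowly, and the loss is larger.

**Proposition 9.** *Let $\mathcal V\subset(0,1)$, let $G$ have a bounded density, and let $\Theta$ have at least two elements. Suppose that, given $v$, the signals are independent and each is good with probability $v$ and bad otherwise. There are $0<b<b'$, independent of $r$, such that for all small $r$ and every equilibrium,*
$$
b\sqrt r\le\Lambda\le b'\sqrt r.
$$

## 5. Discussions

*5.1. Frequent offers.* The constants in Proposition 7 do not depend on the signal distributions, so the result is uniform in the approximation of Brownian news. Let periods have length $\Delta$, let $r=\hat r\Delta$, and let the signal be $\pm1$ with mean $\phi_v\sqrt\Delta$. Write $\phi=\min_{v\ne v'}|\phi_v-\phi_{v'}|$. As $\Delta\to0$, we have $\kappa/\Delta\to\phi^2/8$ and $\varepsilon\to8\hat r/\phi^2$.

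Suppose that $F_0=0$ and that $\hat r/\phi^2$ is small. Then the expected distance between the date of trade and the test is at most $C/\phi^2$ in calendar time, however frequent the offers are.

*5.2. Closing the market.* The logarithmic factor comes from the option to sell later. In the setting of Section 4.2, suppose that the market opens only once, on the first date at which all valuations differ by less than $\underline g$. By Lemma 2 and (A.7) below, this date has a finite mean, which does not depend on $r$.

Every reservation price is then below $\underline m(h)$, so the proof of Lemma 3 shows that the asset is sold with probability one. The loss is $O(r)$. For $F_0<1$, keeping the market open is therefore worse by an unbounded factor. Fuchs and Skrzypacz (2019) study the benefits of restricting trading dates in a market without gradual news.

*5.3. A perfectly informed seller.* Our results hold for any fixed signal satisfying Assumption 1, but the constants grow with its precision. They do not extend to all equilibria when the seller knows $v$.

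For example, suppose that $c(v)\le\min\mathcal V$ for all $v$. There is then an equilibrium in which buyers offer the prior mean at date zero and every type accepts. After a rejection, buyers are certain of the lowest value and offer $\min\mathcal V$ forever. No news can correct this belief. The perfectly informed case therefore requires a refinement, and with many types we leave it open.

## 6. Conclusions

We have shown that the market for lemons with news has an equilibrium for any number of partially informed seller types, and that its equilibria share a common timing. The seller waits about as long as a statistician who learns the value from public news at a cost equal to the discount rate. With finitely many values, this determines the date of trade, the seller's payoffs, and the leading term of the welfare loss.

For the design of markets, the formula identifies which disclosure matters. To leading order, delay is reduced by news that separates each quality from its nearest statistical neighbor. Narrowing the seller's informational advantage, short of removing it, has no such effect when types are continuous.

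## Appendix A. Auxiliary Results and Proofs

### A.1. Proof of Proposition 1

We use the following theorem (Glicksberg, 1952). A correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if it has a closed graph and nonempty convex values.

Let $I=[0,\bar v]$. Consider points $z=(\beta_h,\gamma_h)_h$, where $\beta_h\in\Delta(\Theta)$ and $\gamma_h\in\Delta(\Theta\times I\times\{0,1\})$. Here $\gamma_h$ is a joint law of the type $\theta$, the highest offer $w$, and the decision $y$, with $y=1$ for acceptance. There are countably many histories, so these points form a compact convex metrizable set in the product of weak topologies.

Let $H_h$ be the marginal of $\gamma_h$ on $I$. These laws determine $R(\theta,h)>0$ through the Bellman equation of Section 2.3. It is jointly continuous in $(\theta,z)$, being a uniform limit of continuous finite-horizon values. Suppressing the arguments of $m$ and $R$, let
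$$
\Pi_h(w)=\int\big[(m-w)^+\mathbf 1\{R<w\}-(w-m)^+\mathbf 1\{R\le w\}\big]\,d\beta_h.
$$
This is the profit from a winning offer $w$ when indifferent types decide against the buyer's interest. The integrand is bounded and lower semicontinuous in $(\theta,z)$, so $\Pi_h(w)$ is lower semicontinuous in $z$.

Map $z$ to the set of all $z'$ that satisfy the following conditions for every $h$, with $R$ and $\Pi_h$ computed at $z$.

(a) The marginal of $\gamma'_h$ on $(\theta,w)$ is $\beta_h\otimes H'_h$, and $\int[y(R-w)^++(1-y)(w-R)^+]\,d\gamma'_h=0$.

(b) $\int\varphi(w)\,y\,(m-w)\,d\gamma'_h=0$ for all continuous $\varphi$.

(c) $\Pi_h(w)\le0$ whenever $H'_h([0,w))>0$.

(d) $\beta'_\emptyset=F$, and
$$
\beta'_{hs}(d\theta)\int(1-y)\Pr\nolimits_{\tilde\theta}(s\mid h)\,d\gamma_h(\tilde\theta,w,y)=\Pr\nolimits_\theta(s\mid h)\,\gamma_h(d\theta,\,y=0).
$$

The values are convex. Conditions (a), (b), and (d) are closed by continuity. Condition (c) is closed because $H'_h([0,w))$ and $\Pi_h(w)$ are both lower semicontinuous.

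The values are also nonempty. Condition (d) can always be met. If $\Pi_h\le0$ on $I$, let the offer be zero and let all types reject. Otherwise, let $w^*=\sup\{w:\Pi_h(w)>0\}$. Then
$$
\int(m-w^*)\mathbf 1\{R<w^*\}\,d\beta_h\ \ge\ 0\ \ge\ \int(m-w^*)\mathbf 1\{R\le w^*\}\,d\beta_h.
$$
The first integral is at least $\Pi_h(w^*)$ and equals the left limit of $\Pi_h$ at $w^*$, which gives the first inequality. The second integral is the right limit if $w^*<\bar v$, and it is clearly nonpositive if $w^*=\bar v$. Hence some common acceptance probability for the indifferent types makes the profit at $w^*$ zero. The sure offer $w^*$ then satisfies (a)–(c).

Take a fixed point. Let each buyer at $h$ draw his offer from the distribution function $H_h([0,w])^{1/n}$. Let the seller accept with the conditional probability of $y=1$ given $(\theta,w)$, choosing uniformly among the highest offers. By (a), we can take a version that obeys the reservation price everywhere.

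By (b), a winning offer $w$ earns zero outside a Borel $H_h$-null set. On that set, break ties as in $\Pi_h$. An offer $w$ in that set is not an atom of $H_h$. If $H_h([0,w))=0$, it never wins, and otherwise it earns at most zero by (c). So no offer is profitable. Total profit is zero by (b), so each buyer earns zero and is best responding. Condition (d) is Bayes' rule. ∎

### A.2. Proof of Lemma 2

Let $G_h$ be the posterior given the news alone. For $\lambda\in[0,1]$, let $\nu_\lambda$ be the probability measure proportional to $\mu_\theta^\lambda\mu_{\theta'}^{1-\lambda}G_h$. By (1), its density with respect to $G_h$ lies in $[B^{-2},B^2]$. A variance is a minimum of mean squared errors, so the variance of $\nu_\lambda$ lies in $[B^{-2}V(h),B^2V(h)]$.

With $\psi=\ln(\mu_\theta/\mu_{\theta'})$, the derivative in $\lambda$ of the mean of $\nu_\lambda$ is
$$
\frac12\iint(v-v')\big(\psi(v)-\psi(v')\big)\,d\nu_\lambda(v)\,d\nu_\lambda(v').
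$$
By Assumption 1, this lies between $a(\theta-\theta')$ and $A(\theta-\theta')$ times the variance of $\nu_\lambda$. Integrate over $\lambda$. ∎

### A.3. Proof of Lemma 3

Suppose that the claim fails at $h$. Types and offers are independent, so both $\beta_h(R<\underline m)$ and $\Pr(W<\underline m)$ are positive. Let $w_0<\underline m$ be the least point of the support of $W$.

Choose $w\in(w_0,\underline m)$ with $\beta_h(R<w)>0$. This offer wins and is accepted with positive probability, and it is profitable against every type. Hence each buyer $i$ has an equilibrium profit $\pi_i>0$, which almost all his offers attain. An offer below $w_0$ almost surely loses, so every buyer's support has least point $w_0$.

Fix $i$ and take $j\ne i$. An offer $w$ earns buyer $j$ at most $\bar v$ times the probability that $i$ offers no more than $w$. Offers arbitrarily close to $w_0$ earn $\pi_j$. Thus $i$ has an atom at $w_0$.

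Let $\alpha_i>0$ be the probability that all of $i$'s rivals offer $w_0$. Let $p_i$ be his profit when everybody does. Then $\pi_i=\alpha_ip_i$, so $p_i>0$, and
$$
\sum_ip_i\le p:=\int(m-w_0)\mathbf 1\{R\le w_0\}\,d\beta_h.
$$
An offer slightly above $w_0$ earns at least $\alpha_ip$ in the limit, since every additional purchase is profitable. Therefore $p_i\ge p>0$ for all $i$. This contradicts $n\ge2$. ∎

### A.4. Auxiliary results on acceptance plans

Fix an equilibrium. We regard offers as drawn in every period, whether or not the asset has been sold. A *plan* is a rule for accepting the highest offer, based on the news, the offers, and private randomization. Any type may follow any plan.

Under a fixed plan, the law of all observables given $v$ does not depend on the type. By (1), for a nonnegative function $X$ of $v$ and the observables,
$$
\mathbb E_\theta[X\mid h]\le B^2\,\mathbb E_{\theta'}[X\mid h],\qquad B^{-2}\,\mathbb E_G[X\mid h]\le\mathbb E_\theta[X\mid h]\le B^2\,\mathbb E_G[X\mid h]. \tag{A.1}
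$$
Offers and randomization carry no information about $v$ beyond the news. Hence $m(\theta,h_t)$ is a martingale under $\mathbb E_\theta$, and $V_t$ is a supermartingale under $\mathbb E_G$, also when these variables are observed. For a plan that starts at $h=h_t$ and stops at $\tau$, it follows that
$$
\mathbb E_\theta[\delta^{\tau-t}V_\tau\mid h]\le B^2V(h), \tag{A.2}
$$
and that type $\theta$'s payoff is
$$
m(\theta,h)-\mathbb E_\theta[(1-\delta^{\tau-t})g\mid h]+\mathbb E_\theta\big[\delta^{\tau-t}(W-m(\theta,h_\tau))\mid h\big]. \tag{A.3}
$$

Apply (A.3) to the equilibrium strategies and integrate with respect to $\beta_h$. By Bayes' rule, the last term becomes minus the discounted profit of all current and future buyers. Each buyer can secure a nonnegative profit by offering zero. Therefore
$$
\int\mathbb E_\theta[(1-\delta^{\tau-t})g\mid h]\,d\beta_h\le\int\big[m(\theta,h)-U(\theta,h)\big]\,d\beta_h. \tag{A.4}
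$$

### A.5. Proof of Lemma 4

By Lemma 2, there is $C_1$ such that $0\le m(\theta,h)-\underline m(h)\le C_1V(h)$ for all $\theta$ and $h$. By Lemma 3, $U(\theta',h)\ge\underline m(h)$ for $\beta_h$-almost every $\theta'$. So (A.4) gives
$$
\int\mathbb E_{\theta'}[1-\delta^{\tau-t}\mid h]\,d\beta_h(\theta')\le C_1V(h)/\underline g.
$$

Let type $\theta$ privately draw $\theta'$ from $\beta_h$ and follow the equilibrium strategy of $\theta'$. By (A.1), her delay term in (A.3) is at most $\bar gB^2C_1V(h)/\underline g$.

An offer accepted by $\theta'$ is at least $R(\theta',h_\tau)$. By Lemma 3 and Bayes' rule, it is therefore at least $\underline m(h_\tau)$ almost surely. By (A.1), this remains true under type $\theta$'s belief. The last term in (A.3) is thus at least $-C_1\mathbb E_\theta[\delta^{\tau-t}V_\tau\mid h]$, which is at least $-C_1B^2V(h)$ by (A.2). Take $C_0=C_1B^2(1+\bar g/\underline g)$. ∎

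### A.6. Proof of Lemma 5

Let $\eta=C_0B^2N$ and $x(\theta)=U(\theta,\emptyset)-u(\theta)+\eta$. By (A.1), $C_0\mathbb E_\theta[\delta^\sigma V_\sigma]\le\eta$ for every type.

*The available surplus.* A type $\theta>\underline\theta$ can reject all offers before $\sigma$ and then continue optimally. By Lemma 4, she gets at least $u(\theta)-\eta$, so $x(\theta)\ge0$. If $F_0>0$, Lemma 3 at date zero gives $U(\underline\theta,\emptyset)\ge u(\underline\theta)$. Hence $x\ge0$ almost everywhere. By (A.4),
$$
\int x\,dF\le\mathbb E[(\delta^\tau-\delta^{\sigma_\theta})g]+\eta\le\bar gY-\underline gZ+\eta.
$$
Thus $Z+\int x\,dF\le C(Y+N)$. Since $|U-u|\le x+\eta$, this proves (2).

*Prices are not much too low.* Fix $\theta>\underline\theta$, and let $\tau$ and $W$ be the date and price generated by her equilibrium plan. If she accepts at $\tau<\sigma$, the price is at least her payoff from waiting until $\sigma$. By Lemma 4,
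$$
m(\theta,h_\tau)-W\le\mathbb E_\theta\big[\bar g(1-\delta^{\sigma-\tau})+C_0\delta^{\sigma-\tau}V_\sigma\mid h_\tau\big].
$$
Therefore
$$
\mathbb E_\theta\big[\mathbf 1\{\tau<\sigma\}\delta^\tau(m(\theta,h_\tau)-W)^+\big]\le\bar g\,\mathbb E_\theta[(\delta^\tau-\delta^\sigma)^+]+\eta. \tag{A.5}
$$

*Lower types can take the same prices.* Let type $\theta'$ privately simulate the plan of type $\theta$. She accepts at $\tau$ if $\tau<\sigma$ and $W>m(\theta',h_\tau)$. Otherwise, she waits until $\sigma$ and then continues optimally. Accepting before $\sigma$ only reduces her delay. By (A.3) and Lemma 4, her payoff is at least
$$
m(\theta',\emptyset)-\mathbb E_{\theta'}[(1-\delta^\sigma)g]-\eta+\mathbb E_{\theta'}\big[\mathbf 1\{\tau<\sigma\}\delta^\tau(W-m(\theta',h_\tau))^+\big].
$$
This cannot exceed $U(\theta',\emptyset)$. Using (A.1),
$$
\mathbb E_\theta\big[\mathbf 1\{\tau<\sigma\}\delta^\tau(W-m(\theta',h_\tau))^+\big]\le B^2x(\theta')+\mathbf 1\{\theta'=\underline\theta\}\,\bar gB^4\,\mathbb E[1-\delta^\sigma]. \tag{A.6}
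$$

By Lemma 2,
$$
aB^{-2}(\theta-\theta')^+V_\tau\le(m(\theta,h_\tau)-W)^++(W-m(\theta',h_\tau))^+.
$$
Add (A.5) and (A.6), and integrate with respect to $F$ over all $\theta'$ and over $\theta>\underline\theta$. Since $d(\underline\theta)=0$,
$$
aB^{-2}D\le\bar gY+\eta+B^2\int x\,dF+\bar gB^4F_0\,\mathbb E[1-\delta^\sigma].
$$
The bound on $\int x\,dF$ now gives (3). ∎

### A.7. Proof of Proposition 6

Fix any $\sigma$. We have $Y\le\mathbb E[1-\delta^\sigma]$ and $\mathbb E[1-\delta^\tau]\le\mathbb E[1-\delta^\sigma]+Z$. Applying (A.2) at $\sigma$ gives
$$
\mathbb E[\delta^\tau V_\tau\mathbf 1\{\tau\ge\sigma\}]\le B^2N.
$$
The function $d$ is bounded by the diameter of $\Theta$. Lemma 5 therefore yields
$$
\mathbb E[1-\delta^\tau+d(\theta)\delta^\tau V_\tau]\le C\big(\mathbb E[1-\delta^\sigma]+N\big).
$$
Take the infimum over $\sigma$.

For the converse, generate the offers and the seller's lotteries from independent uniform variables. Conditional on these, the plan of type $\theta$ is a stopping time of the news. Its risk under $\mathbb E_G$ is thus at least $\rho$, and (A.1) completes the proof. ∎

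### A.8. Proof of Proposition 7

Take $\varepsilon_0\le1/e$, so that $L\ge1$.

*The duration of the test.* Let $p_v$ be the posterior probability of $v$ given the news. Summing over unordered pairs of values,
$$
V=\sum(v-v')^2p_vp_{v'}.
$$
Let $\Phi=\sum|v-v'|\sqrt{p_vp_{v'}}$. Then $\sqrt V\le\Phi\le|\mathcal V|\sqrt V$. By Bayes' rule, one more signal multiplies the expectation of $\sqrt{p_vp_{v'}}$ by $\sum_s\sqrt{q_v(s)q_{v'}(s)}\le e^{-\kappa}$. Hence, at $h=h_t$,
$$
\mathbb E_G\big[\sqrt{V_{t+k}}\mid h\big]\le|\mathcal V|\sqrt{V(h)}\,e^{-\kappa k}. \tag{A.7}
$$

Suppose that the test has not stopped by $t$, and let $M=B^2|\mathcal V|\sqrt{V(h)/\varepsilon}\ge1$. Markov's inequality and (A.1) give $\Pr_\theta(\sigma>t+k\mid h)\le Me^{-\kappa k}$. Since $\kappa\le1$,
$$
\mathbb E_\theta[\sigma-t\mid h]\le\sum_{k\ge0}\min\{1,Me^{-\kappa k}\}\le\frac{3+\ln M}{\kappa}\le\frac C\kappa\Big(1+\ln\frac{V(h)}\varepsilon\Big). \tag{A.8}
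$$
The same tail bound at date zero gives $\mathbb E[\sigma^2]\le C(L/\kappa)^2$. In particular, $\mathbb E[1-\delta^\sigma]\le C\varepsilon L$. Also, $N\le\varepsilon$ by the definition of $\sigma$.

*Trade is not early.* On $\{\tau<\sigma\}$, we have $\delta^\tau-\delta^\sigma\le r\delta^\tau(\sigma-\tau)$. By (A.8), for some $C_2\ge1$,
$$
Y\le C_2\,\varepsilon\,\mathbb E\Big[\mathbf 1\{\tau<\sigma,\ \theta>\underline\theta\}\,\delta^\tau\Big(1+\ln\frac{V_\tau}\varepsilon\Big)\Big].
$$
For $\lambda\in(0,1]$, the inequality $\ln z\le z$ implies
$$
\ln\frac{V_\tau}\varepsilon\le\frac{\lambda d(\theta)V_\tau}\varepsilon+\ln\frac1\lambda+\ln^+\frac1{d(\theta)}.
$$
Therefore
$$
Y\le C_2\lambda D+C_2\varepsilon\big(1+\ln(1/\lambda)+J\big).
$$
By (3), $D\le C_3\big(Y+\varepsilon(1+F_0L)\big)$ for some $C_3\ge1$. Choose $\lambda=1/\big(2C_2C_3(1+F_0L)\big)$. Then
$$
Y\le\frac Y2+\frac\varepsilon2+C_2\varepsilon\big(1+\ln(1/\lambda)+J\big).
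$$
Since $Y\le1$, we can subtract $Y/2$. Together with (2), this gives
$$
\mathbb E|\delta^\tau-\delta^{\sigma_\theta}|+\int|U(\theta,\emptyset)-u(\theta)|\,dF\le C\varepsilon\big(1+\ln(1+F_0L)\big). \tag{A.9}
$$

*From discount factors to dates.* At any $h=h_t$, the seller can wait $k=\lceil L/\kappa\rceil$ periods and then continue optimally. Use Lemma 4, (A.1), (A.7), and $V\le\bar v\sqrt V$ to obtain
$$
m(\theta,h)-U(\theta,h)\le\bar grk+Ce^{-\kappa k}\le C\varepsilon L.
$$
By (A.4), there is $C_4\ge1$ such that $\int\mathbb E_\theta[1-\delta^{\tau-t}\mid h]\,d\beta_h\le C_4\varepsilon L$ at every $h$.

Let $T=\lceil4C_4L/\kappa\rceil$, and choose $\varepsilon_0$ small enough that $rT\le1$. Then $1-\delta^T\ge rT/2\ge2C_4\varepsilon L$. So from any history, the asset remains unsold for $T$ more periods with probability at most $1/2$. It follows that $\Pr(\tau\ge jT)\le2^{-j}$ for all $j$, and
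$$
\mathbb E[\tau^2]\le C(L/\kappa)^2. \tag{A.10}
$$

Finally, for all $j,k\ge0$,
$$
|\delta^j-\delta^k|\ge r|j-k|e^{-r\max\{j,k\}}\ge r|j-k|-r^2\max\{j,k\}^2.
$$
Hence $r\,\mathbb E|\tau-\sigma_\theta|\le\mathbb E|\delta^\tau-\delta^{\sigma_\theta}|+C\varepsilon^2L^2$. Divide by $\varepsilon$, use (A.9), and note that $\varepsilon L^2$ is bounded. ∎

### A.9. Proof of Corollary 8

Condition on $v$. By the strong law of large numbers, $t^{-1}\ln(p_v/p_{v'})$ converges almost surely to the divergence of $q_v$ from $q_{v'}$. Thus $p_v\to1$ and $t^{-1}\ln V_t\to-K_v$. Since $V_t>0$ for all $t$, it follows that $\sigma/L\to1/K_v$ almost surely. The convergence is also in mean, because $\mathbb E[(\sigma/L)^2]$ is bounded.

Proposition 7 gives $\mathbb E|\tau-\sigma_\theta|=o(L)$ uniformly over equilibria, and $L/\ln(1/r)\to1$. This proves the first claim. By (A.10),
$$
\mathbb E|1-\delta^\tau-r\tau|\le r^2\,\mathbb E[\tau^2]=o(r),
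$$
which gives the second. ∎

### A.10. Proof of Proposition 9

Constants here may depend on all primitives except $r$. After $T$ periods, the frequency of good signals has mean squared error at most $1/(4T)$, so $\mathbb E[V_T]\le1/(4T)$. Stopping at $\lceil r^{-1/2}\rceil$ shows that $\rho\le C\sqrt r$ for small $r$. Proposition 6 gives the upper bound on $\Lambda$, and also
$$
\mathbb E[d(\theta)\delta^\tau V_\tau]\le C\sqrt r. \tag{A.11}
$$

We next bound $V_T$ from below. Let $\eta=1/(4B^2)$. The counts of good signals that have prior probability below $\eta/(T+1)$ together have probability at most $\eta$. Binomial probabilities are at most $C/\sqrt T$, uniformly over counts and over $v\in\mathcal V$. After any other count, the posterior density is therefore at most $C\sqrt T$. A density bounded by $M$ has variance at least $1/(12M^2)$. Hence there is $b_1>0$ such that
$$
\Pr\nolimits_G(V_T<b_1/T)\le\eta\qquad\text{for all }T\ge1.
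$$

Choose $d_0>0$ such that $\Theta_1=\{\theta:d(\theta)\ge d_0\}$ has mass $f_1>0$. Fix $\gamma\in(0,1)$ and let $T=\lceil\gamma r^{-1/2}\rceil$. For small $r$, we have $T\le2\gamma r^{-1/2}$, $rT\le1$, and $\delta^T\ge1/2$.

Call a type *fast* if $\Pr_\theta(\tau\le T)\ge1/2$. Under the plan of a fast type, (A.1) gives $\Pr_G(\tau\le T)\ge2\eta$. By (A.1) and the supermartingale property,
$$
\mathbb E_\theta[\delta^\tau V_\tau]\ge B^{-2}\delta^T\,\mathbb E_G[V_T\mathbf 1\{\tau\le T\}]\ge\frac{\eta b_1\sqrt r}{4B^2\gamma}.
$$
If the fast types in $\Theta_1$ had mass at least $f_1/2$, this would contradict (A.11) for a sufficiently small $\gamma$, chosen independently of $r$ and of the equilibrium. For such a $\gamma$, we have $\Pr(\tau>T)\ge f_1/4$. Therefore
$$
\Lambda\ge\underline g\,\frac{f_1}4\,(1-\delta^T)\ge\frac{\underline gf_1\gamma}8\sqrt r.\qquad∎
$$

## References

Akerlof, G. (1970). The market for "lemons": Quality uncertainty and the market mechanism. *Quarterly Journal of Economics* 84, 488–500.

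Armitage, P. (1950). Sequential analysis with more than two alternative hypotheses, and its relation to discriminant function analysis. *Journal of the Royal Statistical Society B* 12, 137–144.

Barsanetti, B., and B. Camargo (2022). Signaling in dynamic markets with adverse selection. *Journal of Economic Theory*, article 105558.

Baum, C., and V. Veeravalli (1994). A sequential procedure for multihypothesis testing. *IEEE Transactions on Information Theory* 40, 1994–2007.

Bickel, P., and J. Yahav (1968). Asymptotically optimal Bayes and minimax procedures in sequential estimation. *Annals of Mathematical Statistics* 39, 442–456.

Chernoff, H. (1959). Sequential design of experiments. *Annals of Mathematical Statistics* 30, 755–770.

Daley, B., and B. Green (2012). Waiting for news in the market for lemons. *Econometrica* 80, 1433–1504.

Daley, B., and B. Green (2020). Bargaining and news. *American Economic Review* 110, 428–474.

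Fuchs, W., A. Öry, and A. Skrzypacz (2016). Transparency and distressed sales under asymmetric information. *Theoretical Economics* 11, 1103–1144.

Fuchs, W., and A. Skrzypacz (2019). Costs and benefits of dynamic trading in a lemons market. *Review of Economic Dynamics* 33, 105–127.

Glicksberg, I. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. *Proceedings of the American Mathematical Society* 3, 170–174.

Hörner, J., and N. Vieille (2009). Public vs. private offers in the market for lemons. *Econometrica* 77, 29–69.

Hwang, I. (2018). Dynamic trading with developing adverse selection. *Journal of Economic Theory* 176, 761–802.

Jiang, S. (2024). Costly persuasion by a partially informed sender. arXiv:2401.14087.

Kaya, A., and K. Kim (2018). Trading dynamics with private buyer signals in the market for lemons. *Review of Economic Studies* 85, 2318–2352.

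Kremer, I., and A. Skrzypacz (2007). Dynamic signaling and market breakdown. *Journal of Economic Theory* 133, 58–82.

Li, Z., and Z. Xu (2026). Bargaining with costly information acquisition. arXiv:2612.32420.

Lorden, G. (1967). Integrated risk of asymptotically Bayes sequential tests. *Annals of Mathematical Statistics* 38, 1399–1422.

Simon, L., and W. Zame (1990). Discontinuous games and endogenous sharing rules. *Econometrica* 58, 861–872.

Wald, A. (1945). Sequential tests of statistical hypotheses. *Annals of Mathematical Statistics* 16, 117–186.
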